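\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\mathcal{G}_{\mathrm{c}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\esp}{\mathrm{e}}
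\newcommand{\inner}[2]{(#1|#2)}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newcommand{\Ker}{\mathop{\mathrm{Ker}}}

\begin{document}

\title{{\bf Hilbert $\wt{\C}$-modules: automatic internality and the spectral theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that every $\wt{\C}$-linear map, and more generally every local map, between Colombeau spaces based on separable normed spaces is given by a net of classical maps, once fewer than $2^{\aleph_0}$ values of the parameter are discarded. Up to such an exceptional set, the theorems of Riesz, Lax-Milgram and Lions-Stampacchia and the Schwartz kernel theorem hold with no structural hypothesis, and dimension is an invariant. In the same sense, the spectral theorem holds on the module based on a net $(H_\eps)_\eps$ of separable Hilbert spaces if and only if $\log\dim H_\eps$ is moderate. On the Colombeau space based on any infinite dimensional Hilbert space it fails for an explicit operator.
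\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Functional analysis in Colombeau's theory of generalized functions can be carried out in two ways. One can work with nets of classical objects, apply a classical theorem for each value of the parameter $\eps\in(0,1]$ and estimate the result. Alternatively one can work intrinsically, with modules over the ring $\wt\C$ of generalized numbers and arbitrary $\wt\C$-linear maps, as in Garetto's duality theory \cite{G05} and in the theory of Hilbert $\wt\C$-modules of Garetto and Vernaeve \cite{GV}. This paper determines how the two approaches are related on Colombeau spaces, and uses the answer to decide which of the main theorems on Hilbert spaces hold intrinsically.

The intrinsic existence theorems of \cite{GV} carry hypotheses with no classical counterpart. The Riesz theorem needs a condition on the kernel of the functional, the Lax-Milgram theorem needs a range to be edged, and variational inequalities need an infimum to be close. These hypotheses are verified there for \emph{basic} maps, i.e., those given by a net of classical linear maps, and it is conjectured that non-basic continuous functionals exist. A restriction to maps given by nets also appears in the microlocal theory of \cite{G06}, the kernel theorem of \cite{De} and the Hahn-Banach theorem of \cite{KG}. The spectral theorem has been established for matrices of fixed finite size \cite{Ma,HKK}.

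Our first main result is that every map which respects restriction to subsets of $(0,1]$ is given by a net of classical, in general nonlinear, maps outside a \emph{thin} set of parameters, that is, a set of cardinality less than $\cont=2^{\aleph_0}$. We assume only that the underlying normed spaces are separable; no continuity, measurability or additional set-theoretic axiom is needed. Our second main result is an exact criterion for the validity of the spectral theorem. The sections are organized as follows.

Section \ref{sec_basic} fixes the terminology, and Section \ref{sec_repr} contains the representation theorem (Theorem \ref{theo_repr}). The closest earlier results are the lifting theorems of De Bondt, Farah and Vignati \cite{DFV,DV} for reduced products indexed by $\N$. They are proved from forcing axioms and are false under the continuum hypothesis. As in their proofs, we glue together counterexamples which live on disjoint sets of indices. The new point is that there are only $\cont$ candidates for a representative, while $(0,1]$ contains $\cont$ disjoint sequences tending to $0$; this replaces the forcing axioms. A ZFC theorem of the same flavour, for automorphisms of $\mathcal P(\kappa)/\mathrm{Fin}$ with $\kappa>\cont$, is due to Shelah and Stepr\=ans \cite{SS}.

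In Section \ref{sec_riesz} we deduce that, outside a thin set, every functional has a Riesz representation, every operator has an adjoint, every closed edged convex set is internal and every coercive variational inequality on such a set is uniquely solvable. We do not decide the conjecture of \cite{GV} as stated. We show that, in the separable case, any functional is the sum of a basic one and one concentrated on a thin set.

Section \ref{sec_oper} represents $\wt\C$-linear operators by nets of quasi-linear maps. The Borsuk-Ulam theorem then gives the invariance of dimension. An example shows that the exceptional set cannot be dispensed with in ZFC.

The spectral theorem is the subject of Section \ref{sec_spec}. We show that the formula
\begin{equation}\label{eq_intro}
(Tu)_{\eps,j}=\big(1+\esp^{-1/\eps}\log|u_{\eps,j}|\big)_+\,u_{\eps,j},\qquad j\in\N,
\end{equation}
defines a $\wt\C$-linear self-adjoint operator on $\G_{\ell^2}$ with $0\le T\le1$, and that $\G_{\ell^2}$ is not the direct sum of a submodule on which $T\ge\frac12$ and a submodule on which $T\le\frac12$. No exceptional set occurs in this statement. The formula is a truncation of the Kalton-Peck map \cite{KP}. That such maps induce linear operators on ultraproducts of Banach spaces was shown by Cabello S\'anchez \cite{CS}; our contribution is the topological obstruction to a spectral decomposition. A finite dimensional version of \eqref{eq_intro} leads to the criterion announced in the abstract (Theorem \ref{theo_threshold}).

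Finally, Section \ref{sec_appl} applies the representation theorem to the Colombeau algebra $\Gc(\Om)$. It describes the dual and gives a kernel theorem for arbitrary continuous bilinear forms.

\section{Basic notions}
\label{sec_basic}
We collect here the notions used later; see \cite{G05,GV,OV} for background. The field $\K$ is $\R$ or $\C$.

\subsection{Colombeau spaces and thin sets}
Let $(E_\eps)_{\eps\in(0,1]}$ be a net of normed spaces. A net $(u_\eps)_\eps$ with $u_\eps\in E_\eps$ is \emph{moderate} if $\norm{u_\eps}=O(\eps^{-N})$ as $\eps\to0$, for some $N$. It is \emph{negligible on} $S\subseteq(0,1]$ if $\norm{u_\eps}=O(\eps^q)$ as $\eps\to0$ in $S$, for every $q$, and \emph{negligible} if this holds with $S=(0,1]$. Only small values of $\eps$ matter, and we often define nets only for those.

The \emph{Colombeau space} $\G_{(E_\eps)}$ is the quotient of the moderate nets by the negligible ones. For a constant net we write $\G_E$, and $\wt\K=\G_\K$. A Colombeau space is a $\wt\K$-module with the $\wt\R$-valued norm $\norm u=[(\norm{u_\eps})_\eps]$, where $\wt\R$ is ordered by means of representatives. Each $u$ can be written as $u=\norm u\,v$ with $\norm v\le1$.

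The space is \emph{of separable type} if all $E_\eps$ are separable, and \emph{of Hilbert type} if all $E_\eps$ are separable Hilbert spaces. In the latter case it is a Hilbert $\wt\K$-module for the scalar product $\inner uv=[(\inner{u_\eps}{v_\eps})_\eps]$, linear in $u$ \cite[Proposition 2.7]{GV}.

We write $e_S\in\wt\R$ for the class of the characteristic function of $S$, and $S^c=(0,1]\setminus S$. Thus $e_Su=0$ means that the representatives of $u$ are negligible on $S$. The submodule $e_S\G_{(E_\eps)}$ is the Colombeau space obtained by replacing $E_\eps$ with $\{0\}$ for $\eps\notin S$. Finite products of Colombeau spaces are Colombeau spaces as well.

Given sets $B_\eps\subseteq E_\eps$, the \emph{internal set} $[(B_\eps)_\eps]$ consists of the elements having a representative with $u_\eps\in B_\eps$ for all small $\eps$. The balls $\{u:\norm u\le R\}$, where $0\le R\in\wt\R$, are internal.

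\begin{definition}
A subset of $(0,1]$ is \emph{thin} if its cardinality is less than $\cont$, and \emph{thick} if its complement is thin. A property holds \emph{for almost all $\eps$} if it holds for all sufficiently small $\eps$ in some thick set.
\end{definition}

Since $\cont$ has uncountable cofinality, a countable union of thin sets is thin. A thick set $A$ meets every uncountable Borel set. In particular it has full outer Lebesgue measure and $e_A\neq0$. Under the continuum hypothesis, thin means countable.

\subsection{Local, internal and basic maps}
\begin{definition}
Let $\Phi:\G_{(E_\eps)}\to\G_{(F_\eps)}$ be any map.
\begin{itemize}
\item[(i)] $\Phi$ is \emph{local} if, for every $S\subseteq(0,1]$, $e_Su=e_Sv$ implies $e_S\Phi(u)=e_S\Phi(v)$.
\item[(ii)] $\Phi$ is \emph{internal} if there are maps $\phi_\eps:E_\eps\to F_\eps$ such that $(\phi_\eps(u_\eps))_\eps$ represents $\Phi([(u_\eps)_\eps])$ for every moderate net $(u_\eps)_\eps$. We call $(\phi_\eps)_\eps$ a representative of $\Phi$.
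\item[(iii)] $\Phi$ is \emph{basic} if it has a representative consisting of bounded linear maps whose norms form a moderate net.
\end{itemize}
\end{definition}

All $\wt\K$-linear, bilinear and sesquilinear maps are local. So is every map satisfying $\norm{\Phi(u)-\Phi(v)}\le C\norm{u-v}$ with $C\in\wt\R$. Compositions of internal maps are internal. The following standard fact (compare \cite{OV}) will be used repeatedly.

\begin{lemma}
\label{lemma_max}
Let $J:\G_{(E_\eps)}\to\wt\R$ be internal with representative $(J_\eps)_\eps$. Let $B_\eps\subseteq E_\eps$ be nonempty sets such that $(\sup_{x\in B_\eps}\norm x)_\eps$ is moderate. Then $J$ attains a maximum on $[(B_\eps)_\eps]$, and this maximum is represented by $(\sup_{B_\eps}J_\eps)_\eps$. The same holds for the minimum.
\end{lemma}
\begin{proof}
Choose $x_\eps\in B_\eps$ with $J_\eps(x_\eps)\ge\min\{\esp^{1/\eps},\,\sup_{B_\eps}J_\eps-\esp^{-1/\eps}\}$. The net $(J_\eps(x_\eps))_\eps$ is moderate, so for small $\eps$ the minimum is given by the second term. Hence $J([(x_\eps)_\eps])=[(\sup_{B_\eps}J_\eps)_\eps]$, which is an upper bound for $J$ on $[(B_\eps)_\eps]$.
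\end{proof}

In particular these suprema are moderate, and they are negligible if $J$ vanishes on $[(B_\eps)_\eps]$. Taking unit balls, we find that an internal linear map $T$ and an internal sesquilinear form $a$ satisfy $\norm{Tu}\le C\norm u$ and $|a(u,v)|\le C\norm u\norm v$ for some $C\ge0$ in $\wt\R$.

\section{A representation theorem for local maps}
\label{sec_repr}
We first isolate the combinatorial content of the theorem.

\begin{proposition}
\label{prop_core}
Let $(F_\eps)_\eps$ be a net of normed spaces. Suppose that a net $f(a)=(f_\eps(a))_\eps$, with $f_\eps(a)\in F_\eps$, is assigned to each function $a:(0,1]\to\N$, in such a way that for all $a$ and $b$
\begin{equation}\label{eq_coherent}
f(a)-f(b)\ \text{ is negligible on }\ \{\eps:a(\eps)=b(\eps)\}.
\end{equation}
Then there are a thick set $A$ and maps $t_\eps:\N\to F_\eps$ such that, for every $a$, the net $\big(f_\eps(a)-t_\eps(a(\eps))\big)_\eps$ is negligible on $A$.
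\end{proposition}
\begin{proof}
Put $I_k=(\frac1{k+1},\frac1k]$ for $k\ge1$. A \emph{step function} is a function $b:(0,1]\to\N$ which is constant on each $I_k$. A \emph{code} is a family $c=(b^{k,j})_{k\ge1,\,j\in\N}$ of step functions such that $b^{k,j}=j$ on $I_k$. There are $\cont$ codes. Each code determines a candidate $t^c$ and an error $r^c$:
\[
t^c_\eps(j)=f_\eps(b^{k,j})\quad(\eps\in I_k),\qquad\qquad r^c_\eps(a)=\norm{f_\eps(a)-t^c_\eps(a(\eps))}.
\]

\emph{Step 1: for each $a$ there is a code $c$ such that $r^c(a)$ is negligible.} Fix $a$. For a step function $b$ let
\[
\delta_k(b)=\sup\big\{\min(1,\norm{f_\eps(a)-f_\eps(b)}):\ \eps\in I_k,\ a(\eps)=b(\eps)\big\},
\]
with $\sup\emptyset=0$. By \eqref{eq_coherent} the sequence $(\delta_k(b))_k$ is rapidly decreasing, i.e., $O(k^{-q})$ for every $q$. Put
\[
\gamma_{k,j}=\inf\{\delta_k(b):\ b\text{ is a step function},\ b=j\text{ on }I_k\},\qquad\gamma_k=\sup_j\gamma_{k,j}\le1.
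\]
Choose $j_k$ with $\gamma_{k,j_k}\ge\gamma_k/2$, and let $b^*$ be the step function equal to $j_k$ on $I_k$ for each $k$. Then $\gamma_k\le2\delta_k(b^*)$, so $(\gamma_k)_k$ is rapidly decreasing.

Now choose a code $c=(b^{k,j})$ with $\delta_k(b^{k,j})\le\gamma_k+2^{-k}$ for all $k$ and $j$. If $\eps\in I_k$ and $j=a(\eps)$, then $a(\eps)=b^{k,j}(\eps)$, and therefore $\min(1,r^c_\eps(a))\le\gamma_k+2^{-k}$. Hence $r^c(a)$ is negligible.

\emph{Step 2: one code serves all $a$ on a thick set.} Suppose not, and enumerate the codes as $(c_\xi)_{\xi<\cont}$. By transfinite recursion we choose functions $a_\xi$ and pairwise disjoint countable sets $S_\xi$ such that $r^{c_\xi}(a_\xi)$ is not negligible on $S_\xi$.

At stage $\xi$, the set $\bigcup_{\zeta<\xi}S_\zeta$ has cardinality at most $\max(|\xi|,\aleph_0)<\cont$, so its complement $A_\xi$ is thick. By assumption there is $a_\xi$ such that $r^{c_\xi}(a_\xi)$ is not negligible on $A_\xi$. This is witnessed by a sequence in $A_\xi$ tending to $0$, which we take as $S_\xi$.

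Let $a$ be equal to $a_\xi$ on $S_\xi$ for every $\xi$, and to $0$ elsewhere. By \eqref{eq_coherent}, $r^{c_\xi}(a)-r^{c_\xi}(a_\xi)$ is negligible on $S_\xi$. Hence $r^{c_\xi}(a)$ is not negligible for any $\xi$. This contradicts Step 1.
\end{proof}

\begin{theorem}
\label{theo_repr}
Let $\G=\G_{(E_\eps)}$ and $\F=\G_{(F_\eps)}$ be Colombeau spaces, with $\G$ of separable type. For every local map $\Phi:\G\to\F$ there is a thick set $A$ such that $e_A\Phi$ is internal.
\end{theorem}
\begin{proof}
Let $(x_{\eps,j})_{j\in\N}$ be dense in the closed unit ball of $E_\eps$. For $N\in\N$ and $a:(0,1]\to\N$, put $u^{N,a}=[(\eps^{-N}x_{\eps,a(\eps)})_\eps]$ and choose a representative $f^N(a)$ of $\Phi(u^{N,a})$. Since $\Phi$ is local, $f^N$ satisfies \eqref{eq_coherent}. Let $A_N$ and $t^N_\eps$ be given by Proposition \ref{prop_core}. The set $A=(0,1)\cap\bigcap_NA_N$ is thick.

For $\eps\in A$ and $x\in E_\eps$, let $N=N_\eps(x)$ be the least $N\in\N$ with $\norm x\le\eps^{-N}$. Choose $j=j_\eps(x)$ with $\norm{x-\eps^{-N}x_{\eps,j}}\le\esp^{-1/\eps}$, and set $\phi_\eps(x)=t^N_\eps(j)$. For $\eps\notin A$ set $\phi_\eps=0$.

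Let $(u_\eps)_\eps$ be a moderate net with class $u$. Put $a(\eps)=j_\eps(u_\eps)$ on $A$ and $a=0$ elsewhere, and let $S_N=\{\eps\in A:N_\eps(u_\eps)=N\}$. Then $e_{S_N}u=e_{S_N}u^{N,a}$, so $e_{S_N}\Phi(u)=e_{S_N}\Phi(u^{N,a})$. On $S_N$, a representative of $\Phi(u)$ therefore differs negligibly from $f^N(a)$, and hence from $t^N_\eps(a(\eps))=\phi_\eps(u_\eps)$. By moderateness, finitely many of the sets $S_N$ cover all small $\eps\in A$. Thus $(\phi_\eps(u_\eps))_\eps$ represents $e_A\Phi(u)$.
\end{proof}

The set $A$ may be replaced by any thick subset, and a single $A$ can be chosen for countably many maps.

\section{Riesz representation and variational inequalities}
\label{sec_riesz}
In this section $\mH$ and $\mK$ are real or complex Colombeau spaces of Hilbert type, for instance $\G_{L^2(\Om)}$ or $\G_{H^1_0(\Om)}$. The functionals, forms and operators are not assumed to be continuous.

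\begin{theorem}
\label{theo_riesz}
For every $\wt\K$-sesquilinear form $a:\mK\times\mH\to\wt\K$ there are a thick set $A$ and a continuous $\wt\K$-linear map $T:\mK\to\mH$ such that $e_Aa(u,v)=\inner{Tu}v$ for all $u$ and $v$.
\end{theorem}
\begin{proof}
By Theorem \ref{theo_repr} we may replace $a$ with $e_Aa$ and assume that it is internal. Then $|a(u,v)|\le C\norm u\norm v$. Fix $u$, and put $R=2C\norm u$ and $J(v)=\norm v^2-2\Re a(u,v)$. By Lemma \ref{lemma_max}, $J$ has a minimizer $w$ on the ball of radius $R$.

For any $v\in\mH$ there is a set $S$ with $e_S\norm v\le R$ and $e_{S^c}(\norm v-R)\ge0$. Since $J(e_{S^c}v)\ge e_{S^c}\norm v(\norm v-R)\ge0$, we get
\[
J(v)=J(e_Sv)+J(e_{S^c}v)\ge J(w).
\]
So $w$ minimizes $J$ on $\mH$. Given $v$, put $d=\inner wv-a(u,v)$ and $\lambda=-d/(1+\norm v^2)$. Then
\[
0\le J(w+\lambda v)-J(w)=|\lambda|^2\norm v^2+2\Re(\overline\lambda d)\le-\frac{|d|^2}{1+\norm v^2},
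\]
whence $d=0$. Thus $a(u,v)=\inner wv$ for all $v$. This identity determines $w$, so $Tu:=w$ is linear in $u$, and $\norm{Tu}\le2C\norm u$.
\end{proof}

\begin{corollary}
\leavevmode
\begin{itemize}
\item[(i)] For every $\wt\K$-linear functional $f$ on $\mH$ there are a thick set $A$ and $c\in\mH$ such that $e_Af(v)=\inner vc$ for all $v$. In particular $e_Af$ is basic.
\item[(ii)] For every $\wt\K$-linear map $L:\mH\to\mK$ there is a thick set $A$ such that $e_AL$ has an adjoint.
\end{itemize}
\end{corollary}
\begin{proof}
Apply the theorem to the forms $(\lambda,v)\mapsto\lambda\overline{f(v)}$ on $\wt\K\times\mH$ and $(u,v)\mapsto\inner u{Lv}$ on $\mK\times\mH$.
\end{proof}

Following \cite{GV}, a nonempty set $C\subseteq\mH$ is \emph{edged} if, for each $w\in\mH$, the set $\{\norm{w-v}:v\in C\}$ has an infimum in $\wt\R$ which lies in its closure. We call $C$ \emph{convex} if $\lambda C+(1-\lambda)C\subseteq C$ for all $\lambda\in\wt\R$ with $0\le\lambda\le1$. By \cite[Theorem 2.10, Proposition 2.15, Corollary 2.20]{GV}, a closed edged convex set has a nearest point projection $P_C:\mH\to C$, and for $v\in C$ and $w,w'\in\mH$
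\begin{equation}\label{eq_proj}
\Re\inner{w-P_Cw}{v-P_Cw}\le0,\qquad\norm{P_Cw-P_Cw'}\le\norm{w-w'}.
\end{equation}

\begin{theorem}
\label{theo_LS}
Let $C\subseteq\mH$ be closed, edged and convex. Let $a$ be a $\wt\K$-sesquilinear form on $\mH$ such that $\Re a(u,u)\ge\alpha\norm u^2$ for all $u$, where $\alpha\ge0$ is invertible in $\wt\R$. Then there is a thick set $A$ such that:
\begin{itemize}
\item[(i)] $e_AC$ is an internal set;
\item[(ii)] for every $f\in\mH$ there is a unique $u\in e_AC$ with
\[
\Re a(u,v-u)\ge\Re\inner f{v-u}\qquad\text{for all }v\in e_AC.
\]
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eq_proj}, $P_C$ is local. Theorems \ref{theo_riesz} and \ref{theo_repr} give a thick set $A$ such that $Q=e_AP_C$ is internal and $e_Aa(u,v)=\inner{Tu}v$ with $T=e_AT$ linear and internal.

$(i)$ Let $(q_\eps)_\eps$ represent $Q$, and put $C_\eps=\{q_\eps(x):\norm{q_\eps(x)-x}\le1\}$. A moderate net in $(C_\eps)_\eps$ has the form $(q_\eps(x_\eps))_\eps$ with $(x_\eps)_\eps$ moderate, so its class lies in $e_AC$. Conversely, if $v\in e_AC$ then $Qv=v$ by locality. Hence $(q_\eps(v_\eps))_\eps$ is a representative of $v$ which lies in $C_\eps$ for small $\eps$.

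$(ii)$ We use the classical contraction of Lions and Stampacchia. Its iterates need not converge in $\mH$, so we obtain the fixed point by minimization. Choose $M\ge\alpha$ with $\norm{Tu}\le M\norm u$, and put $\rho=\alpha/M^2$ and $\kappa=\alpha^2/(2M^2)$. For $u\in e_A\mH$,
\[
\norm{u-\rho Tu}^2\le(1-2\rho\alpha+\rho^2M^2)\norm u^2\le(1-\kappa)^2\norm u^2.
\]
So $\Psi(u)=Q(u-\rho Tu+\rho e_Af)$ is an internal map of $e_A\mH$ into itself with Lipschitz constant $1-\kappa$. It leaves the ball of radius $\norm{\Psi(0)}/\kappa$ invariant. By Lemma \ref{lemma_max}, $\norm{u-\Psi(u)}$ attains its minimum over this ball at some $u$. Then
\[
\norm{u-\Psi(u)}\le\norm{\Psi(u)-\Psi(\Psi(u))}\le(1-\kappa)\norm{u-\Psi(u)}.
\]
Since $\kappa$ is invertible, $u=\Psi(u)\in e_AC$. The first inequality in \eqref{eq_proj}, multiplied by $e_A$, now gives $\rho\Re\inner{f-Tu}{v-u}\le0$ for $v\in e_AC$, as required. If $u'$ is another solution, adding the two inequalities gives $\Re a(u-u',u-u')\le0$, so $u=u'$.
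\end{proof}

Taking $C=\mH$ we obtain the Lax-Milgram theorem: there is a thick set $A$, depending only on $a$, such that for every $f$ exactly one $u\in e_A\mH$ satisfies $a(u,v)=e_A\inner fv$ for all $v\in\mH$.

\section{$\wt\C$-linear operators and dimension}
\label{sec_oper}
From now on the scalars are complex, and $\mH=\G_{(H_\eps)}$ and $\mK=\G_{(K_\eps)}$ are of Hilbert type. A map $\phi$ between vector spaces is \emph{homogeneous} if $\phi(\lambda x)=\lambda\phi(x)$ for all $\lambda\in\C$.

\subsection{Quasi-linear representatives}
We will use the following elementary estimate twice. If a map $q$ on the unit sphere of a normed space is $\ell$-Lipschitz and bounded by $K$, then its radial extension $x\mapsto\norm x\,q(x/\norm x)$ is $(K+2\ell)$-Lipschitz.

\begin{proposition}
\label{prop_quasi}
Every internal $\wt\C$-linear map $T:\mH\to\mK$ has a representative $(T_\eps)_\eps$ such that $T_\eps$ is homogeneous and $\Lambda_\eps$-Lipschitz, and
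\begin{equation}\label{eq_quasi}
\norm{T_\eps(x+y)-T_\eps x-T_\eps y}\le\nu_\eps(\norm x+\norm y),
\end{equation}
where $(\Lambda_\eps)_\eps$ is moderate and $(\nu_\eps)_\eps$ is negligible.
\end{proposition}
\begin{proof}
Let $(\phi_\eps)_\eps$ represent $T$, and let $\norm{Tu}\le C\norm u$ with $C_\eps\ge0$. By Lemma \ref{lemma_max} there is a negligible net $\delta_\eps>0$ such that
\[
\norm{\phi_\eps(x)-\phi_\eps(y)}\le C_\eps\norm{x-y}+\delta_\eps,\qquad\norm{\phi_\eps(\lambda x)-\lambda\phi_\eps(x)}\le\delta_\eps
\]
for $x,y$ in the unit ball and $|\lambda|=1$. On a maximal $\delta_\eps$-separated subset of the ball, $\phi_\eps$ is $(C_\eps+1)$-Lipschitz. By Kirszbraun's theorem this restriction has a $(C_\eps+1)$-Lipschitz extension $p_\eps$ to the ball, and there $\norm{p_\eps-\phi_\eps}\le2(C_\eps+1)\delta_\eps$. Put $T_\eps0=0$ and
\[
T_\eps x=\frac{\norm x}{2\pi}\int_0^{2\pi}\esp^{-it}\,p_\eps\Big(\esp^{it}\frac x{\norm x}\Big)\,dt.
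\]
This map is homogeneous and has a moderate Lipschitz constant. On the unit sphere it differs from $\phi_\eps$ by at most $(2C_\eps+3)\delta_\eps$. Writing a moderate net as $u_\eps=\norm{u_\eps}v_\eps$, with each $v_\eps$ a unit vector or zero, we see that $(T_\eps u_\eps)_\eps$ represents $\norm u\,Tv=Tu$. Finally, \eqref{eq_quasi} follows from Lemma \ref{lemma_max} and homogeneity.
\end{proof}

\subsection{Invariance of dimension}
\begin{theorem}
\label{theo_dim}
If there is an injective $\wt\C$-linear map $T:\mH\to\mK$, then $\dim H_\eps\le\dim K_\eps$ for almost all $\eps$. Hence isomorphic modules of Hilbert type have equal dimensions for almost all $\eps$.
\end{theorem}
\begin{proof}
Choose a thick set $A$ such that $e_AT$ is internal, and a representative $(T_\eps)_\eps$ of $e_AT$ as in Proposition \ref{prop_quasi}. Let $S=\{\eps\in A:\dim H_\eps>\dim K_\eps\}$. For $\eps\in S$ the space $K_\eps$ is finite dimensional and $T_\eps$ is odd and continuous. By the Borsuk-Ulam theorem, $T_\eps x_\eps=0$ for some unit vector $x_\eps$. Put $x_\eps=0$ outside $S$ and $u=[(x_\eps)_\eps]$. Then $Tu=e_ATu=0$, so $e_S=\norm u=0$.
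\end{proof}

For example, if $(n_\eps)_\eps$ is any net of natural numbers, neither $\G_{(\C^{n_\eps+1})}$ nor $\G_{\ell^2}$ embeds into $\G_{(\C^{n_\eps})}$. The next example, a standard saturation argument, shows that the exceptional set in Theorems \ref{theo_repr} and \ref{theo_dim} cannot be removed in ZFC.

\begin{example}
Assume the continuum hypothesis. Let $H_{1/k}=\ell^2$ and $K_{1/k}=\C^k$ for $k\ge1$, and $H_\eps=K_\eps=\{0\}$ otherwise. We construct a $\wt\C$-linear isometry $\mH\to\mK$.

Enumerate the moderate sequences in $\ell^2$ as $(u^\xi_k)_k$, $\xi<\omega_1$. We choose recursively $v^\xi_k\in\C^k$ such that, whenever $\zeta\le\xi$, we have $\inner{v^\xi_k}{v^\zeta_k}=\inner{u^\xi_k}{u^\zeta_k}$ for all large $k$. For $\xi=0$ take any vectors of the right norm. For $\xi>0$, list the smaller ordinals as $\zeta_1,\zeta_2,\dots$, with repetitions if necessary. Let $m(k)$ be the largest $m<k$ for which $(u_k^{\zeta_i})_{i\le m}$ and $(v_k^{\zeta_i})_{i\le m}$ have the same Gram matrix. Then $m(k)\to\infty$. Since $m(k)<k$, the isometry between the spans of these two families extends to the span enlarged by $u^\xi_k$. We let $v^\xi_k$ be the image of $u^\xi_k$.

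The assignment $[u^\xi]\mapsto[v^\xi]$ preserves scalar products, so it is well defined, $\wt\C$-linear and isometric. It is not internal, for otherwise the proof of Theorem \ref{theo_dim} would apply with $A=(0,1]$.
\end{example}

We do not know whether the exceptional set in Theorem \ref{theo_repr} can always be taken countable.

\subsection{Basic operators}
The logarithmic bound in the next lemma is known from the theory of twisted sums and quasi-isometries \cite{ELP,KP,Ka}. We include a proof of the form which we need.

\begin{lemma}
\label{lemma_log}
Let $\phi:\C^n\to\C^n$ be continuous and homogeneous, and assume that $\norm{\phi(x+y)-\phi(x)-\phi(y)}\le\nu(\norm x+\norm y)$ for all $x,y$. Then there is a linear map $L$ such that
\[
\norm{\phi(x)-Lx}\le\sqrt2\,\nu\,\lceil\log_2(2n^2+2)\rceil\,\norm x\qquad\text{for all }x.
\]
\end{lemma}
\begin{proof}
Let $g_1,g_2,\dots$ be independent standard complex Gaussian variables. For any vectors $x_1,\dots,x_{2^r}$ we have
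\begin{equation}\label{eq_gauss}
\Big(\mathbb E\,\big\Vert\phi\big(\textstyle\sum_ig_ix_i\big)-\sum_ig_i\phi(x_i)\big\Vert^2\Big)^{1/2}\le\sqrt2\,r\nu\,\sigma,\qquad\sigma^2=\sum_i\norm{x_i}^2.
\end{equation}
This is clear for $r=0$. For the inductive step, split the indices into two halves. The differences corresponding to the two halves are independent and have mean zero. Hence their sum has $L^2$-norm at most $\sqrt2(r-1)\nu\sigma$. Applying the hypothesis on $\phi$ to the two partial sums adds at most $\sqrt2\,\nu\sigma$.

Let $K\subseteq\C^{n\times n}\times\R$ be the convex hull of the points $(xy^*,\Re\inner{\phi(x)}y)$ with $\norm x=\norm y=1$. It is compact, and the minimax theorem gives
\[
\min_L\max_{\norm x=1}\norm{\phi(x)-Lx}=\min_L\max_{(Q,t)\in K}\big(t-\Re\mathrm{tr}(LQ)\big)=\max\{t:(0,t)\in K\}.
\]
Let $(0,t)\in K$ and $r=\lceil\log_2(2n^2+2)\rceil$. By Carath\'eodory's theorem and homogeneity there are vectors $x_i,y_i$, $1\le i\le2^r$, with
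\[
\sum_ix_iy_i^*=0,\qquad t=\Re\sum_i\inner{\phi(x_i)}{y_i},\qquad\sum_i\norm{x_i}^2=\sum_i\norm{y_i}^2=1.
\]
The Gaussian vectors $X=\sum g_ix_i$ and $Y=\sum g_iy_i$ are uncorrelated, hence independent, so $\mathbb E\inner{\phi(X)}Y=0$. Therefore $t=\Re\mathbb E\inner{\sum g_i\phi(x_i)-\phi(X)}Y$. This is at most $\sqrt2\,r\nu$, by \eqref{eq_gauss} and the Cauchy-Schwarz inequality.
\end{proof}

\begin{theorem}
\label{theo_basic}
Assume that there is $q\in\N$ such that $\dim H_\eps\le\exp(\eps^{-q})$ for almost all $\eps$. Then for every $\wt\C$-linear operator $T$ on $\mH$ there is a thick set $A$ such that $e_AT$ is basic.
\end{theorem}
\begin{proof}
Choose a thick set $A$ such that $e_AT$ is internal and the bound holds for small $\eps\in A$. Apply Lemma \ref{lemma_log} to the maps $T_\eps$, $\eps\in A$, of Proposition \ref{prop_quasi}. We obtain linear maps which differ from $T_\eps$ on the unit sphere by $O(\nu_\eps\eps^{-q})$, and this is negligible.
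\end{proof}

\section{The spectral theorem}
\label{sec_spec}
An operator $T$ on $\mH$ is self-adjoint if $\inner{Tu}v=\inner u{Tv}$ for all $u,v$. We write $T\ge\alpha$ on $M$ if $\inner{Tu}u\ge\alpha\norm u^2$ for all $u\in M$, and similarly for $\le$. A spectral projection at the level $\lambda$ splits $\mH$ into a part where $T\ge\lambda$ and a part where $T\le\lambda$. We show that such a splitting may fail to exist, even if the two parts are not required to be closed, orthogonal or invariant.

\subsection{An operator without spectral projections}
Let $S\subseteq(0,1]$ be such that $S\cap(0,\delta)$ is not thin for any $\delta>0$. Let $\eta_\eps>0$ be negligible on $S$, and put
\[
\gamma_\eps=\esp^{-1/\eta_\eps},\qquad s_\eps=\lceil\gamma_\eps^{-3}\rceil,\qquad\theta_\eps(t)=(1+\eta_\eps\log t)_+,
\]
so that $\theta_\eps=0$ on $[0,\gamma_\eps]$ and $\theta_\eps(1)=1$. Assume that for small $\eps\in S$ we are given unit vectors $v_{\eps,j}\in H_\eps$, indexed by a finite or infinite set $J_\eps\subseteq\N$, with
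\begin{equation}\label{eq_system}
|J_\eps|\ge\exp(s_\eps^3),\qquad|\inner{v_{\eps,i}}{v_{\eps,j}}|\le s_\eps^{-2}\quad(i\ne j).
\end{equation}
We omit the index $\eps$ where no confusion can arise, and write $x_j=\inner x{v_j}$. For small $\eps\in S$ and $\norm x\le1/\eta_\eps$, define
\begin{equation}\label{eq_T}
T_\eps x=\sum_{j\in J_\eps}\theta_\eps(|x_j|)\,x_j\,v_j.
\end{equation}
In all other cases put $T_\eps x=0$. Every moderate net satisfies $\norm{x_\eps}\le1/\eta_\eps$ for small $\eps\in S$.

\begin{proposition}
\label{prop_T}
For small $\eps\in S$ and $\norm x\le1/\eta_\eps$, the set $F(x)=\{j:|x_j|>\gamma_\eps/2\}$ has fewer than $s_\eps$ elements. In particular the sum \eqref{eq_T} is finite. The net $(T_\eps)_\eps$ represents a continuous $\wt\C$-linear self-adjoint operator $T$ on $\mH$ with $0\le T\le1$. Moreover, $T_\eps v_j=v_j$ for all $j$.
\end{proposition}
\begin{proof}
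If $|F|\le2s$, the Gram matrix of $(v_j)_{j\in F}$ has norm at most $1+2/s\le2$. Hence
\begin{equation}\label{eq_bessel}
\sum_{j\in F}|x_j|^2\le(1+2/s)\norm x^2,\qquad\Big\Vert\sum_{j\in F}c_jv_j\Big\Vert^2\le2\sum_{j\in F}|c_j|^2.
\end{equation}
If $F(x)$ contained $s$ elements, we would get $\esp^{1/\eta}/4\le s\gamma^2/4\le2\eta^{-2}$, which is false for small $\eps$.

Since $\theta(|x_j|)\le1+\eta\log(1/\eta)\le2$, the inequalities \eqref{eq_bessel} give $\norm{T_\eps x}\le4\norm x$ and
\begin{equation}\label{eq_form}
0\le\inner{T_\eps x}x=\sum_j\theta(|x_j|)|x_j|^2\le\big(1+\eta\log(1/\eta)\big)(1+2/s)\norm x^2.
\end{equation}
For $0<a\le b$ we have $ab\,|\theta(b)-\theta(a)|\le\eta\,ab\log(b/a)\le\eta b^2$. Summing over $F(x)\cup F(y)$, we obtain for $\norm x,\norm y\le1/\eta$
\[
|\inner{T_\eps x}y-\inner x{T_\eps y}|=\Big|\sum_j\big(\theta(|x_j|)-\theta(|y_j|)\big)x_j\overline{y_j}\Big|\le2\eta(\norm x^2+\norm y^2).
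\]
Thus, for all moderate nets,
\[
\inner{[(T_\eps x_\eps)_\eps]}{[(y_\eps)_\eps]}=\inner{[(x_\eps)_\eps]}{[(T_\eps y_\eps)_\eps]}.
\]
For each fixed net $(y_\eps)_\eps$, the right-hand side depends only on the class of $(x_\eps)_\eps$, and it does so $\wt\C$-linearly. The same is therefore true of $[(T_\eps x_\eps)_\eps]$. So $T$ is well defined, linear and self-adjoint, with $\norm{Tu}\le4\norm u$. By \eqref{eq_form}, $0\le T\le1$. The last assertion holds because $s^{-2}\le\gamma$.
\end{proof}

The idea of the next proof is as follows. A submodule on which $T$ is bounded below consists of vectors with at least one, but fewer than $s$, large coordinates. By the Borsuk-Ulam theorem there is no odd continuous map from the sphere $\Sph^{2s}\subseteq\R^{2s+1}$ into such vectors. On the other hand, the eigenvectors $v_j$ are so numerous that a projection onto the submodule would allow us to build one.

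\begin{theorem}
\label{theo_nosplit}
Let $T$ be as in Proposition \ref{prop_T}, let $\alpha,\beta\in(0,1)$ and let $A$ be a thick set. There is no algebraic direct sum decomposition $e_A\mH=M\oplus N$ into submodules such that $T\ge\alpha$ on $M$ and $T\le\beta$ on $N$.
\end{theorem}
\begin{proof}
Suppose that there is one, and let $P$ be the projection onto $M$ along $N$. It is $\wt\C$-linear, hence local. By Theorem \ref{theo_repr} we may shrink $A$ and assume that $P$ is internal. The set $B=A\cap S$ accumulates at $0$. We multiply all objects by $e_B$; that is, from now on all nets are indexed by $B$. Let $(p_\eps)_\eps$ be a homogeneous $\Lambda_\eps$-Lipschitz representative of $P$, with $\Lambda_\eps\ge1$ moderate (Proposition \ref{prop_quasi}).

\emph{Step 1: a lower bound on eigenvectors.} Put $c=(1-\sqrt\beta)/2$. We claim that
\begin{equation}\label{eq_eigen}
\norm{Pw}\ge c\norm w\qquad\text{if $Tw=w$ and $\norm w$ is invertible.}
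\end{equation}
We may assume that $\norm w=1$. Let $n=w-Pw\in N$ and $n'=n-\inner nw\,w$. Then $\inner{Tn}n=|\inner nw|^2+\inner{Tn'}{n'}\ge|\inner nw|^2$. Hence
\[
1-\norm{Pw}\le|\inner nw|\le\sqrt\beta\,\norm n\le\sqrt\beta\,(1+\norm{Pw}),
\]
which gives \eqref{eq_eigen}.

\emph{Step 2: passage to a fixed $\eps$.} Put $\rho_\eps=c/(16\Lambda_\eps)$, $L_\eps=8\Lambda_\eps/\rho_\eps$ and
\[
\Sigma_\eps=\big\{p_\eps(x)/\norm{p_\eps(x)}:\ \norm x\le2,\ \norm{p_\eps(x)}\ge\rho_\eps\big\}.
\]
This set is symmetric. Since $1/\rho_\eps$ is moderate, every net in $(\Sigma_\eps)_\eps$ represents an element of $M$ of norm $1$. We claim that for all small $\eps\in B$:
\begin{itemize}
\item[(a)] $\norm{p_\eps(v_j)}\ge c/2$ for all $j$, so that $z_j:=p_\eps(v_j)/\norm{p_\eps(v_j)}$ lies in $\Sigma_\eps$;
\item[(b)] $\norm{z_i-z_j}\ge16\rho_\eps$ for $i\neq j$;
\item[(c)] $\norm{p_\eps(ax+by)-(ax+by)}\le\rho_\eps$ for $x,y\in\Sigma_\eps$ and $a,b\in[-1,1]$;
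\item[(d)] $\inner{T_\eps x}x>0$ for $x\in\Sigma_\eps$;
\item[(e)] $4\log L_\eps<s_\eps$.
\end{itemize}
Assertion (e) holds because $L_\eps$ is moderate. If one of the others failed for arbitrarily small $\eps$, we could choose counterexamples for these $\eps$ and complete them to nets. For (a) this contradicts \eqref{eq_eigen}. For (c) it contradicts the fact that $P$ is the identity on $M$, and for (d) the inequality $T\ge\alpha$ on $M$.

For (b), a net of differences $z_i-z_j$ represents $Pw$, where $w$ is the class of $v_i/\norm{p_\eps(v_i)}-v_j/\norm{p_\eps(v_j)}$. Here $Tw=w$. Moreover $\norm w\ge\sqrt2/\Lambda$, because $\inner{v_i}{v_j}$ is negligible. By \eqref{eq_eigen}, $\norm{Pw}\ge16\sqrt2\,\rho$, and (b) follows.

We now fix one $\eps\in B$ for which (a)--(e) and Proposition \ref{prop_T} apply.

\emph{Step 3: for $0\le m\le2s$ there is an odd $L^m$-Lipschitz map $g_m:\Sph^m\to\Sigma$.} Let $g_0(\pm1)=\pm z_j$ for some $j$. Suppose that $g_m$ has been constructed and that $m<2s$.

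By the usual volume estimate, $\Sph^m$ has a $(4\rho/L^m)$-dense subset with at most
\[
\big(1+L^m/(2\rho)\big)^{m+1}\le L^{(m+1)^2}\le L^{4s^2}<\exp(s^3)
\]
points, where we used (e). Their images are $4\rho$-dense in $g_m(\Sph^m)$. By (b), an open ball of radius $8\rho$ contains at most one $z_j$. In view of \eqref{eq_system}, some $z=z_j$ is therefore at distance at least $4\rho$ from $g_m(\Sph^m)$.

For $y\in g_m(\Sph^m)$ we have $\norm{y\pm z}\ge4\rho$, because $g_m$ is odd. Hence, for real $a,b$ with $a^2+b^2=1$,
\[
2\ge\norm{ay+bz}^2\ge1-|\Re\inner yz|\ge8\rho^2.
\]
On $\Sph^{m+1}\subseteq\R^{m+1}\times\R$ define
\[
h(\xi,t)=|\xi|\,g_m(\xi/|\xi|)+tz,
\]
where the first term is $0$ for $\xi=0$. This map is odd and $4L^m$-Lipschitz, and $2\rho\le\norm h\le2$. By (c), $\norm{p(h)}\ge\rho$. Hence $g_{m+1}=p(h)/\norm{p(h)}$ is an odd map into $\Sigma$. Its Lipschitz constant is at most $(2/\rho)\cdot\Lambda\cdot4L^m=L^{m+1}$.

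\emph{Step 4: conclusion.} On the compact set $K=g_{2s}(\Sph^{2s})\subseteq\Sigma$ define the odd map
\[
V(x)=\sum_j\theta(|x_j|)\,x_j\,(1,j,j^2,\dots,j^{s-1})\in\C^s.
\]
Cover $K$ by finitely many balls of radius $\gamma/2$ with centres in $K$. Every index $j$ which contributes to $V$ on $K$ belongs to $F(x')$ for one of the centres $x'$. So only finitely many indices contribute, and $V$ is continuous.

For $x\in K$, at least one coefficient $\theta(|x_j|)x_j$ is nonzero, by (d) and \eqref{eq_form}. Fewer than $s$ of them are nonzero, by Proposition \ref{prop_T}. Any $s$ of the Vandermonde vectors are linearly independent, so $V(x)\neq0$. Thus $V\circ g_{2s}$ is an odd continuous map $\Sph^{2s}\to\R^{2s}\setminus\{0\}$. This contradicts the Borsuk-Ulam theorem.
\end{proof}

\begin{corollary}
\label{corol_l2}
Formula \eqref{eq_intro} defines a self-adjoint operator $T$ on $\G_{\ell^2}$ with $0\le T\le1$ and with the following properties.
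\begin{itemize}
\item[(i)] For no $\lambda\in(0,1)$ is $\G_{\ell^2}$ the direct sum of two submodules on which $T\ge\lambda$ and $T\le\lambda$ respectively.
\item[(ii)] If $D$ is unitarily equivalent to a basic self-adjoint operator, then there is no real $r<1/2$ such that $\norm{Tu-Du}\le r\norm u$ for all $u$.
\end{itemize}
\end{corollary}
\begin{proof}
Take $S=A=(0,1]$ and $\eta_\eps=\esp^{-1/\eps}$, and let $(v_j)_j$ be the standard basis. Then Proposition \ref{prop_T} and Theorem \ref{theo_nosplit} apply, and give $(i)$.

If a basic self-adjoint operator is represented by linear maps $D_\eps$, then it is also represented by their adjoints, and hence by the self-adjoint operators $(D_\eps+D_\eps^*)/2$. The spectral projections of these operators split the module at the level $1/2$, and a unitary equivalence transports the splitting. If $\norm{Tu-Du}\le r\norm u$ for all $u$, then $T\ge1/2-r$ on one summand and $T\le1/2+r$ on the other. So $(ii)$ follows from Theorem \ref{theo_nosplit}.
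\end{proof}

\begin{remark}
Let $H=\ell^2\oplus H'$ be any infinite dimensional Hilbert space, and consider $T\oplus0$ on $\G_H$. Suppose that $P$ is a self-adjoint projection commuting with $T\oplus0$, and that $T\oplus0\ge1/2$ on its range. Then $P$ vanishes on $\Ker(T\oplus0)\supseteq\G_{H'}$, so it leaves $\G_{\ell^2}$ invariant. By Corollary \ref{corol_l2}, we cannot have $T\oplus0\le1/2$ on $\Ker P$. Thus the spectral theorem fails on $\G_H$ for nonseparable $H$ as well.
\end{remark}

\subsection{The modules on which the spectral theorem holds}
\begin{theorem}
\label{theo_threshold}
For a module $\mH=\G_{(H_\eps)}$ of Hilbert type the following are equivalent:
\begin{itemize}
\item[(i)] there is $q\in\N$ such that $\dim H_\eps\le\exp(\eps^{-q})$ for almost all $\eps$;
\item[(ii)] for every $\wt\C$-linear operator $T$ on $\mH$ there is a thick set $A$ such that $e_AT$ is basic;
\item[(iii)] for every self-adjoint operator $T$ on $\mH$ there are a thick set $A$, orthonormal bases $(f_{\eps,j})_j$ of $H_\eps$ and real numbers $\lambda_{\eps,j}$, with $\sup_j|\lambda_{\eps,j}|$ moderate, such that
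\[
e_ATu=\Big[\Big(\sum_j\lambda_{\eps,j}\inner{u_\eps}{f_{\eps,j}}f_{\eps,j}\Big)_\eps\Big]\qquad\text{for all }u\in\mH;
\]
\item[(iv)] for every self-adjoint operator $T$ on $\mH$ there is a thick set $A$ such that $e_A\mH$ is the direct sum of two submodules on which $T\ge0$ and $T\le0$ respectively.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ This is Theorem \ref{theo_basic}.

$(ii)\Rightarrow(iii)$ As above, $e_AT$ is represented by self-adjoint operators. By the Weyl-von Neumann theorem, each of them lies within $\esp^{-1/\eps}$ in norm of a self-adjoint operator with an orthonormal basis of eigenvectors.

$(iii)\Rightarrow(iv)$ Split the bases according to the sign of $\lambda_{\eps,j}$.

$(iv)\Rightarrow(i)$ Suppose that $(i)$ fails. Then for each $q\ge1$ the set
\[
W_q=\{\eps<1/q:\ \dim H_\eps>\exp(\eps^{-q})\}
\]
is not thin. Hence $S_q=W_q\cap(\delta_q,1]$ is not thin for some $\delta_q>0$. Put $S=\bigcup_qS_q$. Then $S\cap(0,\delta)$ is not thin for any $\delta>0$. As each $S_q$ is bounded away from $0$, the net
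\[
\eta_\eps=\max\{\esp^{-1/\eps},(\log\dim H_\eps)^{-1/2}\}
\]
is negligible on $S$; here the second term is $0$ if the dimension is infinite. For small $\eps\in S$ we have $\dim H_\eps\ge\exp(\eta_\eps^{-2})\ge s_\eps^8$ and $s_\eps\ge5$.

Choose $\lceil\exp(s^3)\rceil$ vectors independently and uniformly from $\{\pm s^{-4}\}^{s^8}$. They are unit vectors. By Hoeffding's inequality, the scalar product of a given pair exceeds $s^{-2}$ in modulus with probability at most $2\exp(-s^4/2)$. The probability that this happens for some pair is at most $\exp(2s^3+2-s^4/2)<1$. Hence $H_\eps$ contains vectors satisfying \eqref{eq_system}. Let $T$ be the corresponding operator. By Theorem \ref{theo_nosplit} with $\alpha=\beta=1/2$, assertion $(iv)$ fails for $T-1/2$.
\end{proof}

\section{Applications}
\label{sec_appl}
We finish with the algebra $\Gc(\Om)$ of compactly supported generalized functions on an open set $\Om\subseteq\R^n$. It is the inductive limit of the submodules $\G_K(\Om)$ of elements supported in a compact set $K$, which are topologized by the $\wt\R$-valued $\mathcal C^m$-norms \cite{G05}. A functional $k$ on $\Gc(\Om)$ is \emph{basic} \cite{G06} if $k(u)=[(k_\eps(u_\eps))_\eps]$ for a net of distributions with the following property: for each compact $K\subseteq\Om$ there are $m$ and $N$ such that, for all small $\eps$,
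\[
|k_\eps(w)|\le\eps^{-N}\norm w_{\mathcal C^m}\qquad\text{for every test function $w$ supported in $K$.}
\]

\begin{theorem}
\label{theo_kernel}
\leavevmode
\begin{itemize}
\item[(i)] For every continuous $\wt\C$-linear functional $f$ on $\Gc(\Om)$ there is a thick set $A$ such that $e_Af$ is basic.
\item[(ii)] Let $b$ be a $\wt\C$-bilinear form on $\Gc(\Om_1)\times\Gc(\Om_2)$ which is continuous on each $\G_{K_1}(\Om_1)\times\G_{K_2}(\Om_2)$. Then there are a thick set $A$ and a basic functional $k$ on $\Gc(\Om_1\times\Om_2)$ such that $e_Ab(u,v)=k(u\otimes v)$ for all $u,v$.
\end{itemize}
\end{theorem}
\begin{proof}
We prove $(ii)$; omitting the second variable gives $(i)$.

\emph{Step 1: the periodic case.} Let $\T_i=(\R/2\pi\mathbb Z)^{n_i}$. The Colombeau algebra $\G(\T_i)$ is defined by requiring moderateness and negligibility in every Sobolev norm $\norm\cdot_m$. Let $b$ be a continuous bilinear form on $\G(\T_1)\times\G(\T_2)$. By \cite[Proposition 1.7]{GV}, continuity means that $|b(u,v)|\le C\norm u_m\norm v_m$ for some $m\in\N$ and $C\in\wt\R$.

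Let $\Pi_q$ truncate Fourier series to frequencies of modulus at most $\eps^{-q}$. It maps $\G_{H^{m+1}(\T_i)}$ into $\G(\T_i)$, and
\[
\norm{u-\Pi_qu}_r\le[(\eps^q)_\eps]\,\norm u_{r+1}
\]
whenever the right-hand side is defined. Since $\wt\C$ is complete, $b'(u,v)=\lim_qb(\Pi_qu,\Pi_qv)$ defines a bilinear form on $\G_{H^{m+1}(\T_1)}\times\G_{H^{m+1}(\T_2)}$. It agrees with $b$ on $\G(\T_1)\times\G(\T_2)$. By Theorem \ref{theo_repr}, $e_Ab'$ has a representative $(\beta_\eps)_\eps$ for some thick set $A$.

Let $(g_j)_j$ and $(h_l)_l$ be the exponentials on $\T_1$ and $\T_2$, normalized in $H^{m+1}$. By Lemma \ref{lemma_max}, $\sup_{j,l}|\beta_\eps(g_j,h_l)|$ is moderate. Hence the formula $k_\eps(g_j\otimes h_l)=\beta_\eps(g_j,h_l)$ defines distributions on $\T_1\times\T_2$ of a fixed order and with moderate norms.

By the same lemma there is a negligible net $\nu_\eps$ which bounds
\[
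|\beta_\eps(x+\lambda x',y)-\beta_\eps(x,y)-\lambda\beta_\eps(x',y)|,
\]
and the corresponding expression in the second variable, whenever all arguments have norm at most $1$. Let $x$ and $y$ lie in the unit balls and have at most $d$ nonzero Fourier coefficients. Expanding one term at a time gives
\[
|\beta_\eps(x,y)-k_\eps(x\otimes y)|\le(d+1)^2\nu_\eps.
\]
On the range of $\Pi_q$ we can take $d$ moderate. So $e_Ab(\Pi_qu,\Pi_qv)=k(\Pi_qu\otimes\Pi_qv)$, first on the unit balls and then, by bilinearity, everywhere. For $u\in\G(\T_1)$ and $v\in\G(\T_2)$ we have $\Pi_qu\to u$ and $\Pi_qv\to v$ in every Sobolev norm. Hence $e_Ab(u,v)=k(u\otimes v)$.

\emph{Step 2: localization.} Choose countable locally finite families of test functions $\chi_\mu$ on $\Om_1$ and $\psi_\sigma$ on $\Om_2$, with supports of diameter less than $1$, such that $\sum\chi_\mu^2=1$ and $\sum\psi_\sigma^2=1$. Apply Step 1 to each of the forms $(u,v)\mapsto b(\chi_\mu u,\psi_\sigma v)$ on periodic generalized functions. We obtain nets $(k^{\mu\sigma}_\eps)_\eps$ and, by taking a countable intersection, a common thick set $A$. Put
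\[
k_\eps(w)=\sum_{\mu,\sigma}k^{\mu\sigma}_\eps\big(((\chi_\mu\otimes\psi_\sigma)w)^{\mathrm{per}}\big),
\]
where ``per'' denotes periodization. Only finitely many terms occur for $w$ supported in a given compact set, so this net defines a basic functional $k$. Finally,
\[
k(u\otimes v)=e_A\sum_{\mu,\sigma}b(\chi_\mu^2u,\psi_\sigma^2v)=e_Ab(u,v).\qedhere
\]
\end{proof}

Assertion $(ii)$ applies to $b(u,v)=\int u\,Lv$ for any continuous $\wt\C$-linear map $L:\Gc(\Om_2)\to\G(\Om_1)$. Outside a thin set of parameters, every such operator therefore has a moderate net of distributions as its kernel.

\end{document}
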